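\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\op}{\mathrm{op}}

\title[Derived composition series by linear algebra]{Derived composition series and quasi-hereditary algebras: a proof by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
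Kalck found a nine-dimensional algebra whose derived category is glued from copies of the derived category of the ground field, although it is not derived equivalent to any quasi-hereditary algebra. This settled a question of Liu \& Yang. We reprove his theorem, in every characteristic, from Rickard's Morita theory and linear algebra. A trace pairing shows that the derived equivalence class of the algebra contains at most one other basic algebra, and a parity formula for self-extensions excludes that one. No string combinatorics, Auslander--Reiten theory or surface model is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A recollement $(\mathcal T',\mathcal T,\mathcal T'')$ presents a triangulated category $\mathcal T$ as an extension of $\mathcal T''$ by $\mathcal T'$, see \cite{BBD}. One can split the derived category of an algebra by a recollement whose outer terms are again derived categories of algebras, and repeat until no term splits further. The result is a \emph{derived composition series}, and the final terms are its \emph{factors}, see \cite{AKLY,LY}. The model case is a quasi-hereditary algebra over an algebraically closed field $k$, where a heredity chain produces a series with all factors $\cd^b(k)$ \cite{CPS88}. Two questions arise from this case.

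\begin{Question}[{Liu \& Yang \cite[Question 1.1]{LY}}]\label{Q:LY}
Suppose that a finite dimensional algebra has a derived composition series with all factors $\cd^b(k)$. Must it be derived equivalent to a quasi-hereditary algebra?
\end{Question}

\begin{Question}\label{Q:JH}
Do all derived composition series of a quasi-hereditary algebra have the same factors?
\end{Question}

Kalck \cite{K} answered both in the negative. The first answer is the difficult one, and our aim is to give it an elementary proof.

\subsection*{On Question \ref{Q:LY}}
Consider the following two algebras, given by quivers with relations. The two ends of the second picture are the same vertex.
\begin{align*}
A_1&:\quad 1\overset{a}{\underset{b}{\rightrightarrows}}2\overset{a}{\underset{b}{\rightrightarrows}}3,
&&a^2=b^2=0,\\
A_2&:\quad 2\xrightarrow{\alpha_1}3\overset{\beta}{\underset{\gamma}{\rightrightarrows}}1\xrightarrow{\alpha_2}2,
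&&\alpha_2\beta=\gamma\alpha_1=\alpha_1\alpha_2=0.
\end{align*}
An algebra is \emph{derived unique} if every ring derived equivalent to it is Morita equivalent to it.

\begin{thm}[{\cite[Corollary 4.7 and Proposition 5.6]{K}}]\label{T:Main}
The algebra $A_2$ has a derived composition series with all factors $\cd^b(k)$, and it is not derived equivalent to a quasi-hereditary algebra. Moreover, $A_1$ and $A_2$ are derived unique.
\end{thm}

The algebra $A_1$ is directed, hence quasi-hereditary, and the two algebras have equivalent Euler forms. So any proof has to separate them by other means.

\begin{prop}[{\cite[Proposition 1.4]{K}}]\label{P:Key}
The algebras $A_1$ and $A_2$ are not derived equivalent.
\end{prop}

Our proof starts from the observation that a complex of projective modules over either algebra is a graded vector space with two triangular differentials. The difference of the two supertraces gives a duality on morphism complexes (Lemma \ref{L:Dual}). For a tilting complex, this duality and a dimension count leave only $A_1$ and $A_2$ as possible basic endomorphism algebras. For a complex $M$ whose two differentials are acyclic, we show that the parity of $\sum_{p\le0}\dim\Hom(M,M[p])$ is an explicit quadratic function of the class of $M$ in the Grothendieck group (Proposition \ref{P:Parity}). This function separates $A_1$ from $A_2$.

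We now compare with earlier work and record the ideas we borrow.

\smallskip\noindent
$(a)$ The proof in \cite{K} uses the closure of gentle algebras under derived equivalence \cite{SZ}, the invariant and the Auslander--Reiten components of \cite{AG}, a list of small gentle algebras, and a case analysis of strings over a repetitive algebra. Proposition \ref{P:Key} also follows from Bobi\'nski's classification \cite{Bob}, which rests on Amiot's work on the torus \cite{Am}. It can now be read off from the winding number invariants of \cite{APS,Op,LP}. That last computation is short, but its validity depends on the surface model of the derived category and on the description of all tilting complexes by curves. None of these results is used here.

\smallskip\noindent
$(b)$ Writing a gentle algebra as a product of triangular matrix algebras glued along the diagonal is due to Burban \& Drozd \cite{BD}. The family in Definition \ref{D:Lambda} was studied by Ni \cite{Ni}, who deduces its closure under derived equivalence from the corresponding theorem for gentle algebras and the derived classification of Brauer graph algebras. Proposition \ref{P:Closed} proves this directly for three vertices. Lemma \ref{L:Dual} lifts to complexes a known identity for Cartan matrices \cite{JM}. For $A_1$, it is related to Sung's description of the Serre functor \cite{Su}.

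\smallskip\noindent
$(c)$ Obtaining a parity invariant from two maximal isotropic subspaces is Mumford's method for theta characteristics \cite{Mu}. The quadratic function we find is the one behind the Arf invariant in \cite{LP,APS}, see Remark \ref{R:Arf}. Our contribution is to extract it directly from the dimensions of morphism spaces, so that its derived invariance needs no geometry.

\subsection*{On Question \ref{Q:JH}}
Kalck's examples for this question are independent of Theorem \ref{T:Main}. For completeness we verify them in Section \ref{S:JH}. The argument is his, except that an Euler form computation replaces the derived simplicity theorem of \cite{LY}.

\subsection*{Structure}
Section \ref{S:Prelim} sets up the matrix description and the duality. Section \ref{S:Class} determines the derived equivalence classes, and Section \ref{S:LY} completes the proof of Theorem \ref{T:Main}. Both rely on Proposition \ref{P:Key}, which is proved in Section \ref{S:Proof} using only Section \ref{S:Prelim}.

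\subsection*{Notation}
The field $k$ is algebraically closed, of any characteristic, and $D=\Hom_k(-,k)$. Modules are left modules unless stated otherwise, and paths are read from right to left. We write $P_i=Ae_i$ and $S_i$ for the projective and the simple module at a vertex $i$. The derived category of all $A$-modules is $\cd(A)$, and the bounded derived category of finitely generated ones is $\cd^b(A)$. Morphism complexes are denoted by $\Hom^\bullet$ and total cohomology by $H$. The supertrace of a degree $0$ endomorphism $f$ of a graded vector space is $\str f=\sum_p(-1)^p\tr f^p$, and $\str$ is zero in other degrees.

\section{Preliminaries: recollements, pairs of orders and a duality}\label{S:Prelim}

We use two standard results. The first is Rickard's theorem \cite{R1,R2}. A ring derived equivalent to a finite dimensional algebra $A$ is isomorphic to $\End(T)^{\op}$ for a tilting complex $T$. This is a bounded complex of finitely generated projective $A$-modules which generates the perfect complexes and satisfies $\Hom(T,T[p])=0$ for $p\ne0$. The $k$-algebra $\End(T)^{\op}$ is then $k$-linearly derived equivalent to $A$, so we only need to consider $k$-linear equivalences. They preserve the number of simple modules and finiteness of global dimension.

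The second result is the usual recollement attached to an idempotent. It is needed only to write down composition series.

\begin{lem}[\cite{GL,CPS96,AKLY}]\label{L:Recoll}
Let $A$ be a finite dimensional algebra of finite global dimension, and let $e$ be an idempotent with $\Ext^p_A(A/AeA,A/AeA)=0$ for all $p>0$. Then $A/AeA$ and $eAe$ have finite global dimension, and there is a recollement $(\cd(A/AeA),\cd(A),\cd(eAe))$ which restricts to the categories $\cd^b$.
\end{lem}

\subsection*{Algebras defined by two orders}

\begin{defn}\label{D:Lambda}
Let $\prec$ and $\prec'$ be total orders on $\{1,2,3\}$. The algebra $\Lambda(\prec,\prec')$ consists of the pairs $(x,y)$ of $3\times3$ matrices over $k$ such that
\[
x_{ij}=0\ \text{ if } j\prec i,\qquad y_{ij}=0\ \text{ if } j\prec' i,\qquad x_{ii}=y_{ii}.
\]
\end{defn}

This algebra has dimension $9$ and primitive idempotents $e_i=(E_{ii},E_{ii})$. Put $c_{ij}=\dim\Hom(P_i,P_j)=\dim e_i\Lambda e_j$. Then $c_{ii}=1$, and for $i\ne j$ the number $c_{ij}$ counts the orders in which $i$ precedes $j$. Hence
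\begin{equation}\label{E:Cartan}
c_{ij}+c_{ji}=2\qquad\text{for all } i,j.
\end{equation}

\begin{ex}\label{E:Ex}
We write an order by listing its elements increasingly. Then
\[
A_1\cong\Lambda(321,321),\qquad A_2\cong\Lambda(132,213).
\]
For $A_1$, send the arrows $a,b\colon1\to2$ to $(E_{21},0),(0,E_{21})$ and the arrows $a,b\colon2\to3$ to $(0,E_{32}),(E_{32},0)$. For $A_2$, send $\alpha_1,\beta,\gamma,\alpha_2$ to $(E_{32},0)$, $(E_{13},0)$, $(0,E_{13})$, $(0,E_{21})$. In both cases the relations hold and the nine non-zero paths go to a basis. Note that the two orders defining $A_2$ agree only on the pair $\{1,3\}$.

Both algebras have finite global dimension. Indeed $A_1$ is directed, and over $A_2$ we have $\rad P_1\cong S_2$, $\rad P_3\cong S_1\oplus P_1$ and a resolution
\begin{equation}\label{E:Res}
0\to P_1\xrightarrow{\cdot\gamma}P_3\xrightarrow{\cdot\alpha_1}P_2\to S_2\to0.
\end{equation}
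\end{ex}

\subsection*{Complexes of projective modules}
Let $\Lambda=\Lambda(\prec,\prec')$. By a \emph{complex} over $\Lambda$ we mean a bounded complex of finitely generated projective modules.

A map $P_i\to P_j$ is right multiplication by some $(x,y)\in e_i\Lambda e_j$. Sending it to the scalar $x_{ij}$, or to $y_{ij}$, defines two linear functors $F,G$ from projective modules to vector spaces, with $FP_i=GP_i=k$. Write a complex as $M=\bigoplus_iP_i\otimes V_i$ with graded vector spaces $V_i$, and put $V=\bigoplus_iV_i$. Then
\[
FM=(V,d_F)\qquad\text{and}\qquad GM=(V,d_G)
\]
are two differentials on the same graded space. For a second complex $N=\bigoplus_iP_i\otimes W_i$, the functors identify $\Hom^\bullet_\Lambda(M,N)$ with a subcomplex of
\[
K(M,N):=\Hom^\bullet_k(FM,FN)\oplus\Hom^\bullet_k(GM,GN).
\]
It consists of the pairs $(f,g)$ whose blocks $f_{ij},g_{ij}\colon V_i\to W_j$ satisfy
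\begin{equation}\label{E:Blocks}
f_{ij}=0\ \text{ if } j\prec i,\qquad g_{ij}=0\ \text{ if } j\prec' i,\qquad f_{ii}=g_{ii}.
\end{equation}

\begin{lem}\label{L:Dual}
There is a short exact sequence of complexes
\[
0\to\Hom^\bullet_\Lambda(M,N)\to K(M,N)\to D\Hom^\bullet_\Lambda(N,M)\to0.
\]
\end{lem}

\begin{proof}
The formula $\str(ff')-\str(gg')$ defines a perfect pairing between $(f,g)\in K(M,N)$ and $(f',g')\in K(N,M)$. It is compatible with the differentials, since the supertrace vanishes on boundaries. If both pairs are $\Lambda$-linear, then so is $(ff',gg')$. Its two components have the same diagonal blocks, so the pairing is zero. By \eqref{E:Cartan}, the total dimensions of $\Hom^\bullet_\Lambda(M,N)$ and $\Hom^\bullet_\Lambda(N,M)$ add up to
\[
\sum_{i,j}(c_{ij}+c_{ji})\dim V_i\dim W_j=\dim K(M,N).
\]
So each of these subcomplexes is the annihilator of the other.
\end{proof}

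Taking cohomology gives a long exact sequence
\begin{equation}\label{E:LES}
\cdots\to\Hom(M,N[p])\to H^pK(M,N)\to D\Hom(N,M[-p])\to\cdots,
\end{equation}
where $H^pK(M,N)=\Hom^p_k(HFM,HFN)\oplus\Hom^p_k(HGM,HGN)$ and the first map is induced by $F$ and $G$.

\section{Derived equivalence classification of $A_1$ and $A_2$}\label{S:Class}

\begin{prop}\label{P:Closed}
A basic algebra $B$ which is derived equivalent to $\Lambda(\prec,\prec')$ is isomorphic to $\Lambda(<,<')$ for some total orders $<$ and $<'$.
\end{prop}

\begin{proof}
Write $B=\End(T)^{\op}$ for a tilting complex $T=T_1\oplus T_2\oplus T_3$ with indecomposable summands $T_i$. Put $U=HFT$ and $U'=HGT$, with summands $U_i=HFT_i$ and $U_i'=HGT_i$.

Apply \eqref{E:LES} with $M=N=T$. In degrees $p\ne0$ it shows that $U$ and $U'$ have no non-zero endomorphisms of degree $p$. So each of them is concentrated in a single degree. In degree $0$ it gives an exact sequence
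\begin{equation}\label{E:Tilt}
0\to\End(T)\to\End_k(U)\times\End_k(U')\to D\End(T)\to0,
\end{equation}
and likewise for each $T_i$. The complexes $FT_i$ and $GT_i$ have the same Euler characteristic, so $U_i$ and $U_i'$ have the same dimension $m_i$. Hence $\dim\End(T_i)=m_i^2$.

The algebra $\End(T_i)$ is local, so its radical has codimension one. In suitable bases, the radical acts on $U_i$ and on $U_i'$ by strictly triangular matrices. Its action on $U_i\oplus U_i'$ is faithful, so $m_i^2-1\le2\binom{m_i}{2}$. This forces $m_i=1$.

Thus every submodule of the right $B$-module $U$ is a sum of some of the three lines $U_i$. A composition series of $U$ therefore defines an order $<$ for which $B$ acts by triangular matrices $x$ as in Definition \ref{D:Lambda}. In the same way, $U'$ gives an order $<'$ and matrices $y$. For an element of $B$, both $x_{ii}$ and $y_{ii}$ are its component in $\End(T_i)=k$. We obtain a homomorphism $B\to\Lambda(<,<')$. By \eqref{E:Tilt} it is injective and $\dim B=9$, so it is an isomorphism.
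\end{proof}

\begin{cor}\label{C:Unique}
The algebras $A_1$ and $A_2$ are derived unique.
\end{cor}

\begin{proof}
By Rickard's theorem and Proposition \ref{P:Closed}, a ring derived equivalent to $A_1$ or $A_2$ is Morita equivalent to some $\Lambda(<,<')$. This algebra has finite global dimension, so its Cartan matrix $(c_{ij})$ is invertible. Rename the vertices so that the first order is $123$. If the second is $213$, $132$ or $321$, then the Cartan matrix has two equal rows. The remaining cases are
\[
\Lambda(123,123)\cong A_1\qquad\text{and}\qquad\Lambda(123,231)\cong\Lambda(123,312)\cong A_2,
\]
as one sees by renaming vertices and interchanging the two orders. Proposition \ref{P:Key} completes the proof.
\end{proof}

\section{The negative answer to the question of Liu \& Yang}\label{S:LY}

It remains to make two direct checks on $A:=A_2$. They correspond to \cite[Lemmas 5.3 and 5.5]{K}.

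\begin{lem}\label{L:Series}
The algebra $A$ has a derived composition series with three factors $\cd^b(k)$. The same holds for unbounded derived categories.
\end{lem}

\begin{proof}
Let $e=e_1+e_3$. Then $A/AeA=S_2$ has no self-extensions by \eqref{E:Res}, and $eAe$ is the Kronecker algebra. Apply Lemma \ref{L:Recoll} to $e$, and then to either vertex of the Kronecker algebra.
\end{proof}

Recall that an ideal $AeA$ is a \emph{heredity ideal} if $eAe$ is semisimple and $AeA$ is a projective module. Every non-zero quasi-hereditary algebra has a non-zero heredity ideal, by definition.

\begin{lem}\label{L:NotQH}
The algebra $A$ has no non-zero heredity ideal.
\end{lem}

\begin{proof}
Suppose $AeA$ is one. Up to conjugation, $e$ is a sum of some of the $e_i$. Any two vertices are joined by an arrow and $eAe$ is semisimple, so $e=e_i$ for a single $i$. The projective module $Ae_iA$ is a quotient of a power of $P_i$, so it is isomorphic to some $P_i^m$. Multiplying by $e_i$ on the left gives $m=\dim e_iA$. By dimensions, the multiplication $Ae_i\otimes_ke_iA\to Ae_iA$ is bijective. This is false, because each vertex is the midpoint of one of the relations $\alpha_2\beta$, $\alpha_1\alpha_2$, $\gamma\alpha_1$.
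\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Being quasi-hereditary is invariant under Morita equivalence. So the theorem follows from Corollary \ref{C:Unique} and Lemmas \ref{L:Series} and \ref{L:NotQH}.
\end{proof}

\section{Proof of Proposition \ref{P:Key}}\label{S:Proof}

\subsection*{Outline of the proof}
For an object $M$ of the derived category, put
\[
\sigma(M):=\sum_{p\le0}\dim\Hom(M,M[p]).
\]
Derived equivalences preserve this number. Step $(i)$ recalls a parity property of quadratic spaces. Step $(ii)$ uses it to compute $\sigma(M)$ modulo $2$ when $FM$ and $GM$ are acyclic. The final step evaluates the formula on the images of two families of two-term complexes. We use repeatedly that an alternating form has even rank.

\subsection*{Step $(i)$: three Lagrangians}
Let $q$ be a quadratic form on a space of dimension $2n$ whose polar form $\langle x,y\rangle=q(x+y)-q(x)-q(y)$ is non-degenerate. A \emph{Lagrangian} is an $n$-dimensional subspace $L$ on which $q$ vanishes. It satisfies $L^\perp=L$. The next lemma is classical \cite[Chapter III]{Ch}. We include a proof, which uses Wall's form \cite{Wa}.

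\begin{lem}\label{L:Three}
Any three Lagrangians satisfy
\[
\dim(L_1\cap L_2)+\dim(L_1\cap L_3)+\dim(L_2\cap L_3)\equiv n\pmod2.
\]
\end{lem}

\begin{proof}
Write $L_{ij}=L_i\cap L_j$ and $t=\dim(L_1\cap L_2\cap L_3)$. Since $L_1+L_2+L_3$ has dimension $2n-t$, the space
\[
S=\{x\in L_1\times L_2\times L_3\mid x_1+x_2+x_3=0\}
\]
has dimension $n+t$. The form $\omega(x,y)=\langle x_1,y_2\rangle$ on $S$ is alternating, because $\langle x_1,x_2\rangle=q(x_3)=0$. An element $x$ lies in its radical if and only if $x_1$ lies in $(L_2\cap(L_1+L_3))^\perp=L_2+L_{13}$, that is, in $L_{12}+L_{13}$. So the radical is the image of
\[
L_{12}\times L_{13}\times L_{23}\to S,\qquad(u,w,z)\mapsto(u+w,\,z-u,\,-z-w).
\]
The kernel of this map has dimension $t$. Hence $\omega$ has rank $n+2t-\sum_{i<j}\dim L_{ij}$, and this number is even.
\end{proof}

\subsection*{Step $(ii)$: the parity formula}

\begin{prop}\label{P:Parity}
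Let $M=\bigoplus_iP_i\otimes V_i$ be a complex over $\Lambda(\prec,\prec')$ such that $FM$ and $GM$ are acyclic, and let $v_i=\dim V_i$. Then $v_1+v_2+v_3$ is even, and
\[
\sigma(M)\equiv\sum_{i\prec j\text{ and }i\prec' j}v_iv_j\pmod2.
\]
\end{prop}

\begin{proof}
Put $E=\End_k^\bullet(V)$ and $C=\End^\bullet_\Lambda(M)\subseteq E\times E$. Acyclicity gives $\str(1_V)=0$. In particular, $v=\dim V$ and $n=\dim E^0=\sum_p(\dim V^p)^2$ are even.

\smallskip\noindent
\emph{A quadratic form.} For $f\in E^0$, let $Q(f)$ be the coefficient of $t^2$ in the power series
\begin{equation}\label{E:Ber}
\prod_p\det(1+tf^p)^{(-1)^p}.
\end{equation}
This is a quadratic form with integer coefficients. Over $\mathbb Q$ we have $2Q(f)=(\str f)^2-\str(f^2)$, so its polar form is $\str f\str f'-\str(ff')$ in every characteristic. An element $f$ of the radical satisfies $f=(\str f)1_V$, and then $\str(1_V)=0$ gives $f=0$. So $q(f,g)=Q(f)-Q(g)$ is a non-degenerate quadratic form on the $2n$-dimensional space $E^0\times E^0$.

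\smallskip\noindent
\emph{Four Lagrangians.} Acyclic complexes with the same graded dimension are isomorphic, so $d_G=hd_Fh^{-1}$ for some invertible $h\in E^0$. Let $Z_F,Z_G\subseteq E^0$ be the spaces of chain endomorphisms of $FM$ and $GM$. We claim that
\[
C^0,\qquad\Delta=\{(f,f)\},\qquad\Delta_h=\{(f,hfh^{-1})\},\qquad Z=Z_F\times Z_G
\]
are Lagrangians. On the first three, the two components have the same characteristic polynomial in each degree, so $q$ vanishes. For a chain endomorphism of an acyclic complex, the product \eqref{E:Ber} telescopes to $1$, so $q$ also vanishes on $Z$.

Clearly $\Delta$ and $\Delta_h$ have dimension $n$, and so has $C^0$ by Lemma \ref{L:Dual}. The complex $\End_k^\bullet(FM)$ is acyclic and $\dim E^p=\dim E^{-p}$. So its differentials into and out of degree $0$ have the same rank $\dim E^1-\dim E^2+\cdots$. Hence $\dim Z_F=n/2$, and likewise $\dim Z_G=n/2$. This proves the claim.

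Since $n$ is even, two applications of Lemma \ref{L:Three} give
\[
\dim(C^0\cap Z)\equiv\dim(C^0\cap\Delta)+\dim(\Delta\cap\Delta_h)+\dim(\Delta_h\cap Z).
\]
Here $\Delta_h\cap Z\cong Z_F$ has dimension $n/2$. The space $\Delta\cap\Delta_h$ is the centraliser of $h$ in $E^0$. This is the radical of the alternating form $\tr(h(ff'-f'f))$ on $E^0$, so its dimension is even. Finally, $C^0\cap Z$ is the space of $0$-cocycles of $C$. The truncated complex $\cdots\to C^{-1}\to C^0\cap Z$ has cohomology of total dimension $\sigma(M)$, so
\begin{equation}\label{E:Count}
\sigma(M)\equiv\dim C^{<0}+\dim(C^0\cap\Delta)+\tfrac12\dim E^0\pmod2.
\end{equation}

\smallskip\noindent
\emph{Counting.} Choose homogeneous bases of the $V_i$. By \eqref{E:Blocks}, a basis of $C$ is obtained from the matrix units $\varepsilon\colon V_i\to V_j$ by taking $(\varepsilon,\varepsilon)$ if $i=j$, taking $(\varepsilon,0)$ if $i\prec j$, and taking $(0,\varepsilon)$ if $i\prec'j$. Each diagonal matrix unit contributes $0+1+\frac12$ to the three terms of \eqref{E:Count}. The two matrix units between distinct basis vectors, one in $V_i$ and one in $V_j$, together contribute as follows.
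\[
\begin{array}{l|c|c}
&\text{equal degrees}&\text{different degrees}\\\hline
i=j&0+2+1&1+0+0\\
i\ne j,\text{ the orders disagree on }\{i,j\}&0+0+1&1+0+0\\
i\ne j,\text{ the orders agree on }\{i,j\}&0+1+1&(0\text{ or }2)+0+0
\end{array}
\]
The contribution is odd in the first two rows and even in the last. Let $s$ be the sum in the statement, which counts the pairs of basis vectors in the last row. Then
\[
\sigma(M)\equiv\frac{3v}2+\binom v2-s=\frac{v(v+2)}2-s\equiv s\pmod2,
\]
because $v$ is even.
\end{proof}

\subsection*{Final step}
For $i\in\{1,2\}$ and $\lambda\in k$, consider the complex
\[
M_{i,\lambda}=\bigl(P_{i+1}\xrightarrow{a-\lambda b}P_i\bigr)
\]
over $A_1$, placed in degrees $-1$ and $0$. The complex $\Hom^\bullet(M_{i,\lambda},M_{i,\mu})$ lives in degrees $0$ and $1$, where it is
\[
k^2\to ka\oplus kb,\qquad(s,t)\mapsto s(a-\mu b)-t(a-\lambda b).
\]
It is therefore acyclic for $\lambda\ne\mu$, and $\sigma(M_{i,\lambda})=1$.

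Suppose that $\Phi\colon\cd^b(A_1)\to\cd^b(A_2)$ is an equivalence, and represent $\Phi M_{i,\lambda}$ by a complex $N_{i,\lambda}$ over $A_2$. For $\lambda\ne\mu$, the sequence \eqref{E:LES} shows that $K(N_{i,\lambda},N_{i,\mu})$ is acyclic. Hence, for each $i$, the complex $FN_{i,\lambda}$ is acyclic for all but at most one $\lambda$, and the same holds for $GN_{i,\lambda}$. As $k$ is infinite, we can fix $\lambda$ such that Proposition \ref{P:Parity} applies to both $N_{1,\lambda}$ and $N_{2,\lambda}$.

The orders defining $A_2$ agree only on $\{1,3\}$, and $\sigma(N_{i,\lambda})=1$. So for both complexes $v_1$ and $v_3$ are odd, and then $v_2$ is even. In the Grothendieck group this says
\[
[N_{1,\lambda}]\equiv[P_1]+[P_3]\equiv[N_{2,\lambda}]\pmod{2K_0(A_2)}.
\]
But $[M_{1,\lambda}]-[M_{2,\lambda}]=[P_1]-2[P_2]+[P_3]$ is not divisible by $2$ in $K_0(A_1)$. Since $\Phi$ induces an isomorphism of Grothendieck groups, this is a contradiction. Proposition \ref{P:Key} is proved.\qed

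\begin{rem}\label{R:Arf}
On vectors in $\mathbb F_2^3$ with even coordinate sum, Proposition \ref{P:Parity} gives the form $v_1v_2+v_1v_3+v_2v_3$ for $A_1$ and the form $v_1v_3$ for $A_2$. Their Arf invariants are $1$ and $0$. They agree with the forms defined by winding numbers on the mod $2$ homology of the associated torus, compare the formulae in \cite[Section 4.4]{Ni}.
\end{rem}

\section{Derived composition series of different lengths}\label{S:JH}

Nothing above depends on this section. For $l\ge1$, Kalck's algebra $B_l$ has vertices $u,w,c_1,\dots,c_l$ and arrows
\[
a,b\colon u\to w,\qquad b\colon w\to c_j,\qquad a\colon c_j\to u,
\]
with all paths $ba$ as relations. Put $e=e_u+e_w$ and $G_l=eB_le$. For $\mathbf l=(l_1,\dots,l_m)$, form $B_{\mathbf l}$ from $B_{l_1},\dots,B_{l_m}$ by adding an arrow from the vertex $w$ of each block to the vertex $u$ of the next, with no new relations.

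\begin{prop}[{cf.\ \cite[Propositions 3.4 and 3.12]{K}}]
The algebra $B_{\mathbf l}$ is quasi-hereditary. For each $J\subseteq\{1,\dots,m\}$ it has a derived composition series of length $\sum_s(l_s+2)-|J|$ whose factors are the $\cd^b(G_{l_s})$ for $s\in J$ and copies of $\cd^b(k)$.
\end{prop}

\begin{proof}
The relations are monomials and no two of them overlap. So the global dimension is at most $2$, which implies that the algebra is quasi-hereditary \cite[Theorem 2]{DR}. The quotient by the idempotent of the first $m-1$ blocks is $B_{l_m}$, and it is a projective module. By Lemma \ref{L:Recoll} and induction, it suffices to treat $m=1$.

A heredity chain of $B_l$ gives a series with $l+2$ factors $\cd^b(k)$. On the other hand, the resolutions $0\to P_w\to P_u\to P_{c_j}\to S_{c_j}\to0$ show that Lemma \ref{L:Recoll} applies to $e$. It gives a recollement with outer terms $\cd^b(k^l)$ and $\cd^b(G_l)$.

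It remains to see that $\cd^b(G_l)$ does not split further. In a non-trivial recollement, the outer algebras would have finite global dimension and one simple module each (\cite{AKLY}, see \cite[Lemma 2.1]{LY}). They would be Morita equivalent to $k$, so the Euler form of $G_l$ would take the value $1$. But counting paths shows that $G_l$ has Cartan matrix $\left(\begin{smallmatrix}l+1&l\\l+2&l+1\end{smallmatrix}\right)$. Its Euler form in the basis of projectives is therefore $(l+1)(x_u+x_w)^2$, which never equals $1$.
\end{proof}

These $2^m$ series have $m+1$ different lengths, so the number of lengths is unbounded. The count $2^m$ in \cite[Proposition 3.12]{K} must be read as counting series rather than lengths, since $B_{(1,1,1,1)}$ has only twelve vertices.

\end{document}
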